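\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SSS}{\mathbb S^3}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\hol}{\mathrm{hol}}

\title{\textbf{Expanding families of knot complements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the cores of hyperbolic knot complements with systole bounded below have the same large scale geometry as triangulations of the $3$--sphere of bounded valence. In particular, there is an expanding family of hyperbolic knot complements whose volumes tend to infinity.
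\end{abstract}

\bigskip
\noindent
The \textit{Cheeger constant} of a hyperbolic $3$--manifold $N$ of finite volume is
\[
h(N)=\inf \frac{\area(S)}{\min\{\vol(N'),\vol(N'')\}},
\]
where $S$ ranges over the compact surfaces dividing $N$ into two parts $N'$ and $N''$. A family of such manifolds is \textit{expanding} if $h$ is bounded away from zero on it. By the inequalities of Cheeger and Buser \cite{Cheeger,Buser}, it is the same to ask this of the spectral gap $\lambda_1$ of the Laplacian.

M. Lackenby proved that a family of alternating or highly twisted hyperbolic link complements is expanding only if its volumes are bounded \cite[Theorem 1.7]{Lackenby}. He asked if there is any expanding family of hyperbolic link complements in $\SSS$ whose volumes tend to infinity \cite[Section 1]{Lackenby}. Unpublished work of Lackenby and J. Souto, reported in \cite{BakerReid}, produces such a family of links. We show that one may take knots, and that one may also bound from below the \textit{systole}, the length of the shortest closed geodesic.

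\begin{example}\label{main}
There is an $\epsilon>0$ and a sequence of hyperbolic knot complements $N_n=\SSS\setminus K_n$ with $\vol(N_n)\to\infty$ such that the Cheeger constant, the spectral gap, and the systole of every $N_n$ are at least $\epsilon$.
\end{example}

\noindent By \cite[Corollary 1.2]{Lackenby}, the twist number of every diagram of $K_n$ is then at least a constant times $\vol(N_n)^2$.

J. Purcell and Souto asked which geometric properties set knot complements apart from other hyperbolic $3$--manifolds \cite[Question 1]{PurcellSouto}. Their work, and that of A. Kent and Purcell \cite{KentPurcell}, shows that the local geometry of a knot complement is very flexible. Example \ref{main} comes from a description of the global geometry, up to quasi-isometry, when there are no short geodesics.

The \textit{core} of an oriented one--cusped hyperbolic $3$--manifold of finite volume is what remains after removing the open cusp neighborhood whose boundary torus has shortest essential curve of length $1/2$. This neighborhood is embedded, by Shimizu's lemma, and we give the core its path metric. A simplicial triangulation $\cT$ of $\SSS$ has \textit{valence} at most $d$ if each vertex lies in at most $d$ tetrahedra. We write $|\cT|$ for the number of tetrahedra and measure distances in the dual graph. An $L$--quasi-isometry is one whose multiplicative, additive, and density constants are at most $L$.

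\begin{theorem}\label{coarse}
For each $d$ there is an $L$ such that every triangulation $\cT$ of $\SSS$ of valence at most $d$ is $L$--quasi-isometric to the core of a hyperbolic knot complement with systole at least $1/L$ and volume between $|\cT|/L$ and $L|\cT|$.

Conversely, for each $\epsilon>0$ there is an $L$ such that the core of every hyperbolic knot complement with systole at least $\epsilon$ is $L$--quasi-isometric to a triangulation of $\SSS$ of valence at most $L$.
\end{theorem}

Our knot complements are Dehn fillings of manifolds built from the octahedral blocks used by I. Agol \cite{Agol} and by F. Costantino and D. Thurston \cite{CT}. We must fill arbitrarily many cusps along slopes of bounded length. The bilipschitz theorems of \cite{BrockBromberg,FPS} do not apply, as they require the \textit{total} length of the new geodesics to be small, and we obtain the control we need from the gluing equations in Section \ref{filling}. The knots are constructed in Section \ref{threading}.

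Section \ref{expanding} provides expanding triangulations of $\SSS$. Their existence has also been attributed to Lackenby and Souto. We have not seen their argument and include a proof, without claiming novelty for the statement. The last section contains the proofs of Theorem \ref{coarse} and Example \ref{main}.

\section{Blocks and uniform filling}\label{filling}

Let $O$ be the regular ideal octahedron, with its faces colored white and black in checkerboard fashion. After truncating its ideal vertices, we may identify $O$ with a tetrahedron $\Delta$ minus a regular neighborhood of its $1$--skeleton. The white faces, black faces, and ideal vertices of $O$ correspond to the faces, vertices, and edges of $\Delta$. In topological arguments we always truncate cusps.

The \textbf{block} $B$ is the double of $O$ along its black faces. Its boundary consists of four totally geodesic thrice--punctured spheres, or \textbf{pants}, one for each face of $\Delta$. It has an annular cusp for each edge of $\Delta$. We scale the cusp cross sections of $O$ to be unit squares, so that these annuli have circumference two and height one. The core curve of an annulus is its \textbf{fiber}. The edges of $O$ are the \textbf{seams} of $B$. Each pair of pants contains three seams, one joining each pair of its cusps. Topologically, $B$ is the exterior of a planar tetrahedral graph in $\SSS$, with the pants at the vertices of the graph and the annuli along its edges.

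A \textbf{gluing} $\cG$ is a finite collection of tetrahedra whose faces are paired by affine maps, such that the dual graph is connected. We do not ask that the quotient be orientable or a manifold. Replace each tetrahedron by an oriented block. Each face pairing gives a bijection between the cusps of two pairs of pants, and this is induced by a unique orientation reversing isometry. Gluing by these isometries, we obtain a complete oriented hyperbolic manifold $M_\cG$ of finite volume. Each cusp $c$ of $M_\cG$ is a cycle of annuli. It has a Euclidean metric, in which we measure the lengths of slopes, and a fiber $f_c$, which we orient.

\begin{proposition}\label{uniform}
For each $k$ there is an $n_0$, and for each $n_1\geq n_0$ an $L$, with the following property. Let $\cG$ be a gluing and $\kappa$ a cusp of $M_\cG$. For every cusp $c\neq\kappa$, let $\sigma_c$ be a slope of length at most $k$ meeting $f_c$ once, and let $n_c$ be an integer with $n_0\leq|n_c|\leq n_1$. Then the manifold $N$ obtained by filling every $c\neq \kappa$ along $\sigma_c+n_cf_c$ is hyperbolic. Its systole is at least $1/L$, its volume lies between $|\cG|/L$ and $L|\cG|$, and its core is $L$--quasi-isometric to the dual graph of $\cG$.
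\end{proposition}

We recall the gluing equations \cite[Chapter 4]{Thurston}, \cite{NZ}. Let $M$ be an oriented cusped hyperbolic manifold of finite volume, decomposed into positively oriented ideal tetrahedra. An assignment of shapes in the upper half plane to the tetrahedra is a \textbf{solution} if the logarithms of the shape parameters around each edge sum to $2\pi i$. A solution gives each cusp torus a similarity structure. The logarithm of the derivative of its holonomy is a homomorphism $\hol$ from the first homology of the torus to $\CC$, which is either zero or injective with discrete image. For a curve in normal position, $\hol$ is a signed sum of the logarithms of the parameters at the corners it cuts off. For a simple closed edge path $\gamma$,
\begin{equation}\label{turning}
\hol(\gamma)=\sum_{v}\,(\pi i-\Lambda_v),
\end{equation}
where $v$ runs over the vertices of $\gamma$ and $\Lambda_v$ is the sum of the logarithms of the parameters at the corners at $v$ to the left of $\gamma$.

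\begin{theo}[Thurston, Neumann--Zagier]
Choose an oriented slope $f_c$ on each cusp $c$ of $M$. The solutions near the complete one are holomorphically parameterized by the numbers $\hol(f_c)$, ranging over a neighborhood of zero.

Suppose that a solution is given such that, at each cusp, either $\hol(f_c)=0$ or $\hol(s_c)=2\pi i$ for some slope $s_c$. Then the metric completion of the resulting structure is a complete hyperbolic structure on the filling of $M$ along the $s_c$, in which the added points form closed geodesics. \qed
\end{theo}

Cut $O$ into four ideal tetrahedra around a diagonal. This triangulates $B$, and hence every $M_\cG$. Proposition \ref{uniform} rests on the observation that the deformations of $M_\cG$ can be built one block at a time.

\begin{lemma}\label{local}
There are constants $0<\delta\leq1$ and $A_0$, and a compact set $\Omega$ in the upper half plane, with the following property. For every gluing $\cG$ and every vector $u=(u_c)$ of complex numbers with $\|u\|=\max_c|u_c|\leq\delta$, there is a solution for $M_\cG$ with shapes in $\Omega$ and $\hol(f_c)=u_c$ for all $c$. It is the complete solution when $u=0$, and the logarithm of each shape parameter is an $A_0$--Lipschitz function of $u$.
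\end{lemma}

\begin{proof}
Orient the six fibers of $B$, and apply the theorem above to the double of $B$ along its pants. Restricting to $B$, we obtain shapes for its eight tetrahedra that depend holomorphically on the six numbers $\hol(f)$. Choose $\delta\leq 1$ so that these shapes are defined, and lie in the upper half plane, on a neighborhood of the closed polydisk of radius $\delta$. Compactness provides $\Omega$ and $A_0$.

For a seam $e$, let $x(e)$ be $\pi i$ minus the sum of the logarithms of the shape parameters of $B$ at $e$. Let $P$ be a pair of pants of $B$ with cusps $\alpha,\beta,\gamma$ and seams $\alpha\beta$, $\beta\gamma$, $\alpha\gamma$. Let $y(P,\alpha)$ be the value of $\hol$ on the curve in which $P$ meets the annulus $\alpha$, oriented as part of the boundary of that annulus. By \eqref{turning}, we have $y(P,\alpha)=x(\alpha\beta)+x(\alpha\gamma)$, and so
\begin{equation}\label{seam}
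2x(\alpha\beta)=y(P,\alpha)+y(P,\beta)-y(P,\gamma).
\end{equation}

Each oriented fiber of each block of $M_\cG$ is $\pm f_c$ for some $c$. Give it the parameter $\pm u_c$, and give the block the corresponding shapes. The edge equations hold at the diagonals, as they do in the double of $B$. Suppose that $P$ is glued to $P'$. Adjacent annuli induce opposite orientations on their common boundary curve, so the three numbers $y$ of $P'$ are the negatives of those of $P$. By \eqref{seam}, the two values of $x$ at each seam of $P$ sum to zero. This is the edge equation at that seam. Finally, \eqref{turning} gives $\hol(f_c)=u_c$.
\end{proof}

We need two remarks about the core $C$ of a one--cusped manifold $N$. A geodesic arc of length $\ell$ crossing a horoball may be replaced by an arc of length $2\sinh(\ell/2)$ in the horosphere, and so
\begin{equation}\label{metrics}
d_N\leq d_C\leq 2\sinh(d_N/2)
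\end{equation}
on $C$. Also, a parabolic deck transformation moves every lift of a point of $C$ at least $2\,\mathrm{arcsinh}(1/4)$. So, if the systole is at least $\epsilon$, then
\begin{equation}\label{inj}
\mathrm{inj}_N(x)\geq\min\{\epsilon/2,\ \mathrm{arcsinh}(1/4)\}\quad\hbox{for all }x\in C.
\end{equation}

\begin{proof}[Proof of Proposition \ref{uniform}]
For $c\neq\kappa$, let $v_c(u)=\hol(\sigma_c)$ in the solution given by Lemma \ref{local}. The number of triangles crossed by $\sigma_c$ is bounded in terms of $k$. So $v_c$ is $A$--Lipschitz for some $A$ depending only on $k$, and $v_c(0)=0$. Let $n_0$ be an integer greater than $\max\{4A,4\pi/\delta\}$, and define
\[
\Phi(u)_\kappa=0\qquad\hbox{and}\qquad\Phi(u)_c=\frac{2\pi i-v_c(u)}{n_c}\quad\hbox{for }c\neq\kappa .
\]
This map takes the ball $\|u\|\leq\delta$ to itself and is $(1/4)$--Lipschitz, so it has a fixed point $u$. There $\hol(f_\kappa)=0$ and $\hol(\sigma_c+n_cf_c)=2\pi i$, and the completion is a hyperbolic structure on $N$. Since $\|u\|\leq2\pi/n_0+\|u\|/4$, we have $\|u\|\leq 4\pi/n_0$, and hence $|v_c(u)|\leq\pi$. It follows that
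\begin{equation}\label{notsmall}
\pi/n_1\leq|u_c|\leq1\quad\hbox{for all }c\neq\kappa .
\end{equation}

For the rest of the proof, all bounds depend only on $k$ and $n_1$. Apart from the added geodesics, $N$ is a union of $8|\cG|$ ideal tetrahedra with shapes in $\Omega$, which gives the volume estimate. Let $p_t$ be the center of the tetrahedron $t$. There is an $r_0>0$ such that the ball of radius $r_0$ about $p_t$ lies in the interior of $t$. These balls are embedded and disjoint in $N$, and adjacent tetrahedra have centers a bounded distance apart.

Let $C$ be the core of $N$. We claim that there is a bounded $R$ such that
\begin{equation}\label{near}
d_N(x,p_t)\leq R+d_N(x,C)\quad\hbox{for all }t\hbox{ and all }x\in t.
\end{equation}
Consider an ideal vertex of $t$ belonging to a cusp $c$ of $M_\cG$. Lift $t$ to the upper half space so that this vertex is at infinity and $p_t$ is at height one. Then $t$ lies over a Euclidean triangle of bounded diameter. The fiber $f_c$ is represented by a loop based in this triangle that stays in a single annulus and crosses a bounded number of triangles. So its holonomy $g(z)=e^{u_c}z+b$ moves a point $z_0$ of the triangle at most a bounded Euclidean distance $R_0$. Fix a bounded height $H\geq\max\{1,2R_0\}$ lying above the bottom face of $t$, and call the part of $t$ above $H$ a spike. The complement in $t$ of its four spikes lies within a bounded distance of $p_t$, so we need only check \eqref{near} in a spike.

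If $c=\kappa$, then $g$ is a nontrivial translation of length at most $R_0$. So everything above height $H$ projects into $N\setminus C$. A point of the spike at height $y$ is at least $\log(y/H)$ from $C$ and exactly $\log(y/H)$ from the bottom of the spike, which gives \eqref{near}.

If $c\neq\kappa$, then $g$ has a vertical axis over a point $z_*$, and, by \eqref{notsmall},
\[
|z_0-z_*|=\frac{|g(z_0)-z_0|}{|e^{u_c}-1|}\leq\frac{4R_0}{|u_c|}\leq\frac{4R_0n_1}{\pi}.
\]
So $p_t$ and the whole spike lie within a bounded distance of the axis. The axis projects to a closed geodesic in $N$ of length at most $|u_c|\leq1$, and \eqref{near} follows.

By \eqref{near} and continuity, every point of $C$ is within $R$ of a center. For any deck transformation $g$, the function $x\mapsto\log\sinh(d(x,gx)/2)$ is $1$--Lipschitz. As the injectivity radius is at least $r_0$ at the centers, it is bounded below on $C$. Every closed geodesic meets $C$, so the systole is bounded below.

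Since the injectivity radius at $p_t$ is at least $r_0$, the point $p_t$ is a bounded distance from $C$. For each block, choose a point of $C$ a bounded distance from the centers of its tetrahedra. By \eqref{metrics}, this map from the vertices of the dual graph to $C$ is Lipschitz and has coarsely dense image, with bounded constants. As $C$ is a length space, it remains to see that two blocks whose images are a bounded distance apart are a bounded distance apart in the graph.

Join centers in the two blocks by a path of bounded length in $N$ that misses the added geodesics. This path stays a bounded distance from $C$. By \eqref{near}, every tetrahedron it meets has its center a bounded distance from the start of the path. The balls of radius $r_0$ about these centers are disjoint, so comparing volumes bounds their number. The blocks containing these tetrahedra span a connected subgraph of bounded size, which contains the two given blocks.
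\end{proof}

\section{Threading a knot through a triangulation}\label{threading}

We now look for gluings to which Proposition \ref{uniform} applies and for which $N$ is a knot complement.

\begin{proposition}\label{thread}
For each $d$ there is a $k$ with the following property. If $\cT$ is a triangulation of $\SSS$ of valence at most $d$, then there is a gluing $\cG$ and a cusp $\kappa$ of $M_\cG$ such that:
\begin{enumerate}
\item $|\cT|\leq|\cG|\leq13|\cT|$, and the dual graphs of $\cT$ and $\cG$ are $k$--quasi-isometric.
\item Each cusp $c\neq\kappa$ has a slope $\sigma_c$ of length at most $k$ meeting $f_c$ once, and an integer $a_c$ with $1\leq|a_c|\leq k$, such that, for every integer $n$, filling $\kappa$ along $f_\kappa$ and every other cusp along $\sigma_c+na_cf_c$ yields $\SSS$.
\end{enumerate}
\end{proposition}

In the language of V. Turaev's shadows \cite{Turaev,CT}, we draw a single curve on a shadow of $\SSS$ that cuts every region into at least two pieces, and then give the pieces large gleams without changing their sum. That large gleams produce hyperbolic manifolds is known from work of M. Ishikawa and Y. Koda \cite{IshikawaKoda}. We argue directly in three dimensions, starting from $\cT$ itself, viewed as a gluing.

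\begin{lemma}\label{sphere}
For each edge $e$ of $\cT$ there is a slope $s_e$ on the corresponding cusp of $M_\cT$, meeting the fiber once, such that filling along all of the $s_e$ yields $\SSS$.
\end{lemma}

\begin{proof}
Let $V$ be the exterior of the $1$--skeleton of $\cT$. It is a union of truncated octahedra, and $M_\cT$ is the double of $V$ along the black faces. The cusp at $e$ is the double of the annulus $A_e\subset\D V$ that surrounds $e$. The core $m_e$ of $A_e$ meets $f_e$ once. Filling along $m_e$ amounts to attaching a $2$--handle to $V$ along $A_e$ before doubling.

Let $\tau$ be a spanning tree of the $1$--skeleton, and fill along $s_e=m_e$ for each $e$ not in $\tau$. The exterior of $\tau$ is a ball $W$, and the result is the double of $W$ along the complement in $\D W$ of the annuli $A_e$ with $e$ in $\tau$. This is the exterior of a link lying on a $2$--sphere in $\SSS$. The link is therefore trivial, with meridians $f_e$ and longitudes $m_e$. Filling the remaining cusps along $s_e=m_e+f_e$ yields $\SSS$.
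\end{proof}

\begin{proof}[Proof of Proposition \ref{thread}]
Consider the graph whose vertices are the edges of $\cT$, two being adjacent if they lie in a common face. It is connected, and we let $\Sigma$ be a spanning tree.

Suppose that $a$ and $b$ are adjacent in $\Sigma$, and let $F$ be the face containing them. A \textbf{switch} for this pair is a tetrahedron $pqx^-x^+$ whose faces $F^\pm=pqx^\pm$ are each identified with $F$, so that $px^\pm$ is $a$ and $qx^\pm$ is $b$. The edge $x^-x^+$ is the \textbf{thread} of the switch. The faces $px^-x^+$ and $qx^-x^+$ are its \textbf{windows} on $a$ and on $b$.

For each edge of $\Sigma$, cut $\cT$ along the corresponding face $F$ and insert two switches, stacked one after the other along their faces $F^\pm$. If several edges of $\Sigma$ use the same face, we stack their pairs of switches in any order. At most six switches are inserted at each face.

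It remains to pair the windows. Let $e$ be an edge of $\cT$, and let $j\geq1$ be its degree in $\Sigma$. Choose a direction of travel around $e$. We encounter $2j$ windows on $e$, in a cyclic order
\[
w_1,\ w_1',\ w_2,\ w_2',\ \ldots,\ w_j,\ w_j',
\]
where $w_i$ and $w_i'$ come from the same edge of $\Sigma$. The sides of a window are a thread and two copies of $e$, an earlier one and a later one. Glue $w_i'$ to $w_{i+1}$, with indices modulo $j$, matching thread to thread, later side to earlier side, and earlier side to later side. This defines $\cG$.

We have added fewer than two tetrahedra for each edge of $\cT$. The dual graph of $\cG$ is obtained from that of $\cT$ by subdividing each edge at most six times, and then joining pairs of vertices whose distance is bounded in terms of $d$. This gives the first assertion.

The threads form a single cusp $\kappa$. To see this, take a disk for each vertex $e$ of $\Sigma$ and mark the points $w_1,w_1',\ldots,w_j,w_j'$ on its boundary. For each edge of $\Sigma$, attach a band along the two corresponding arcs $[w_i,w_i']$, so that each side of the band joins the two windows of a switch. The cycles of threads correspond to the boundary components of the resulting surface. Since $\Sigma$ is a tree, this surface is a disk.

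Filling $\kappa$ along its fiber attaches a $2$--handle to the block of each switch. That block is the exterior of a planar tetrahedral graph whose vertices are $F^-$, $F^+$, and the two windows, and the $2$--handle erases the edge between the windows. What remains is the exterior of a planar theta graph, which is a product $P\times[0,1]$ between the pants $F^-$ and $F^+$. Each window is capped off to become an annulus in $\D P\times(0,1)$, parallel to the fibers on either side of it. We fix this product structure once and for all, so that the induced map between $F^-$ and $F^+$ is an isometry.

Leave the windows unglued for the moment. Collapsing the products shows that the union of the original blocks and the filled switches is homeomorphic to $M_\cT$. Write its boundary torus at $e$ as $\gamma\times S^1$, where the circles $\{*\}\times S^1$ are fibers, the curve $\gamma\times\{*\}$ has the slope $s_e$ of Lemma \ref{sphere}, and the windows are the products of disjoint arcs of $\gamma$ with $S^1$. The map gluing $w_i'$ to $w_{i+1}$ reverses orientation and reverses the direction of $\gamma$. So it preserves the direction of the fiber $f$, and is isotopic to the product of a reflection with the identity.

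Let $D$ be a disk with boundary $\gamma$, and choose disjoint bands $\beta_i$ in $D$ joining the arcs $w_i'$ and $w_{i+1}$. Gluing the windows on $e$ has the same effect as attaching the $\beta_i\times S^1$. The bands cut $D$ into $j+1$ disks $D_c$, and the tori $\D D_c\times S^1$ are the cusps $c$ of $M_\cG$ that come from $e$. Let $\sigma_c=\D D_c\times\{*\}$, oriented as a boundary in $D$, and orient $f_c$ as $f$.

Fill each of these cusps along $\sigma_c+b_cf$, where the $b_c$ are integers. The filling solid tori and the $\beta_i\times S^1$ fit together into a circle bundle over $D$, which is a solid torus bounded by $\gamma\times S^1$. In it, $s_e$ is homologous to $\sum\sigma_c$, and so its meridian is
\[
s_e+\Big(\sum b_c\Big)f .
\]
Let $a_c=-j$ on one of the $j+1$ disks and $a_c=1$ on the others. When $b_c=na_c$, the meridian is $s_e$. Doing this at every edge $e$, we obtain $\SSS$, by Lemma \ref{sphere}.

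Finally, the torus at $e$ is assembled from at most $19d$ annuli, taken from the boundaries of two fixed models, the block and the filled switch. The maps that join these annuli and pair the windows come from a finite list. The slope $s_e$ is obtained from $m_e$ or $m_e+f_e$ by inserting vertical arcs in the products. So, for a given $d$, these data have finitely many isomorphism types. Making the choices above once for each type, we bound the lengths of the $\sigma_c$ and the numbers $|a_c|$ in terms of $d$.
\end{proof}

\section{Expanding triangulations}\label{expanding}

The \textbf{Cheeger constant} $h(G)$ of a finite connected graph $G$ is the minimum of $|\D U|/|U|$ over nonempty sets $U$ containing at most half of the vertices, where $\D U$ is the set of edges leaving $U$. By considering level sets, one sees that $h(G)$ is the largest constant such that
\begin{equation}\label{poincare}
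h(G)\,\min_{m\in\RR}\sum_v|g(v)-m|\ \leq\sum_{\mathrm{edges}\ vw}|g(v)-g(w)|
\end{equation}
for every real function $g$ on the vertices.

For graphs of bounded degree, a lower bound on $h$ is preserved by quasi-isometries, up to a factor depending on the constants. Indeed, given a quasi-isometry $\varphi\colon G\to G'$ and a function $g$ on $G'$, apply \eqref{poincare} to $g\circ\varphi$. Join the images of adjacent vertices by paths of bounded length, and join each vertex of $G'$ to the image of $\varphi$ by another such path. Each edge of $G'$ lies on a bounded number of these paths, and the inequality for $g$ follows.

\begin{proposition}\label{triangulations}
There are triangulations $\cT_n$ of $\SSS$ of bounded valence, with $|\cT_n|\to\infty$, whose dual graphs have Cheeger constants bounded away from zero.
\end{proposition}

We build these from a tower of double covers. Such towers of expanders were introduced by Y. Bilu and N. Linial \cite{BiluLinial}, and we use the following version \cite{MSS}.

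\begin{theo}[Marcus--Spielman--Srivastava]
There are graphs $G_0,G_1,\ldots$ such that $G_0=K_{3,3}$, each $G_{i+1}$ is a double cover of $G_i$, and the second largest eigenvalue of the adjacency matrix of each $G_i$ is at most $2\sqrt2$. In particular, $h(G_i)\geq h_0=(3-2\sqrt2)/2$. \qed
\end{theo}

Let $\Gamma_n$ be obtained from the disjoint union of $G_0,\ldots,G_n$ by joining each vertex of $G_{i+1}$ to its image in $G_i$.

\begin{lemma}\label{telescope}
For all $n$, we have $h(\Gamma_n)\geq h_0/2$.
\end{lemma}

\begin{proof}
Let $g$ be a function on $\Gamma_n$, and let $m$ realize the minimum in \eqref{poincare} for its restriction to $G_n$. Let $X_i$ be the sum of $|g-m|$ over $G_i$, and let $Y_i$ be the sum of $|g(v)-g(w)|$ over the edges between $G_i$ and $G_{i+1}$. Each vertex of $G_i$ has two preimages, so $2X_i\leq X_{i+1}+Y_i$ for $i<n$. Summing, we have
\[
X_0+\cdots+X_n\ \leq\ 2X_n+Y_0+\cdots+Y_{n-1}.
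\]
Now bound $X_n$ using \eqref{poincare} for $G_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triangulations}]
We work in the piecewise linear category. Color the two classes of vertices of $K_{3,3}$ white and black, and label its edges so that the labels $1,2,3$ appear at every vertex. Lift the colors and labels to the $G_i$.

Let $Q$ be an oriented $3$--ball with disjoint disks $D_1,D_2,D_3$ in its boundary, each identified with a fixed oriented disk $D$ so as to preserve orientation. Take a copy of $Q$ for each vertex of $G_i$. For each edge labeled $j$, glue the disks $D_j$ at its ends by the identity of $D$. Since $G_i$ is bipartite, the result is an orientable handlebody $H_i$. Embed $H_0$ in $\SSS$, with exterior $E$.

Fix orientation preserving embeddings $\iota_0,\iota_1$ of $D$ into its interior with disjoint images. For each $s\in(\ZZ/2)^3$, choose embeddings $\varphi^s_0,\varphi^s_1\colon Q\to Q$ with disjoint images such that $\varphi^s_a$ takes $D_j$ into $D_j$ by $\iota_{a+s_j}$, and takes the rest of $Q$ into the interior. They are obtained by thickening two disjoint tripods. We call the closure of the complement of their images a \textbf{shell}. There are eight shells, and they are connected.

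The cover $G_{i+1}\to G_i$ is described by a function $s$ from the edges of $G_i$ to $\ZZ/2$: an edge $e$ from a white vertex $v$ to a black vertex $w$ lifts to the edges from $(v,a)$ to $(w,a+s(e))$. Use the embeddings $\varphi_a^{(0,0,0)}$ at each white vertex. At a black vertex whose edges labeled $1,2,3$ are $e_1,e_2,e_3$, use the embeddings $\varphi_a^{(s(e_1),s(e_2),s(e_3))}$. These fit together to embed $H_{i+1}$ in the interior of $H_i$. So $\SSS$ is the union of $E$, a shell for each vertex of $G_0,\ldots,G_{n-1}$, and a copy of $Q$ for each vertex of $G_n$.

These pieces are glued along copies of three surfaces: the disk $D$, the closure of $\D Q\setminus(D_1\cup D_2\cup D_3)$, and the closure of $D\setminus(\iota_0D\cup\iota_1D)$. Each boundary circle of these surfaces is identified with $\D D$. Triangulate $\D D$, extend over the three surfaces, and then extend over $E$, $Q$, and the eight shells. The triangulations of the pieces agree where they meet, and we let $\cT_n$ be the barycentric subdivision of their union.

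Each piece has a bounded number of tetrahedra and each point lies in at most four pieces, so the valence is bounded. Two pieces other than $E$ meet along a surface exactly when the corresponding vertices of $\Gamma_n$ are adjacent, and $E$ meets only the six pieces at $G_0$. So the dual graph of $\cT_n$ is quasi-isometric to $\Gamma_n$, with constants independent of $n$, and Lemma \ref{telescope} finishes the proof.
\end{proof}

Expansion passes from a graph to a manifold by the usual discretization argument, compare \cite{Kanai}. We give the details because the cusp is large.

\begin{lemma}\label{transfer}
For each $L$ there is an $\epsilon>0$ with the following property. Let $N$ be a hyperbolic knot complement with systole at least $1/L$ whose core is $L$--quasi-isometric to a graph $G$ of degree at most $L$ with $h(G)\geq1/L$. Then $h(N)\geq\epsilon$.
\end{lemma}

\begin{proof}
All constants below depend only on $L$. By \eqref{inj}, there is an $r>0$ such that the balls of radius $4r$ in $N$ centered in the core $C$ are embedded. Take a maximal subset of $C$ that is $r$--separated in $N$, and join two of its points when they are within $3r$ of each other. The resulting graph $G'$ has bounded degree and, by \eqref{metrics}, is uniformly quasi-isometric to $C$. So $h(G')$ is bounded below.

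Let $\psi$ be a bounded Lipschitz function on $N$. For each vertex $z$ of $G'$, let $g(z)$ be the mean of $\psi$ on the ball $U_z$ of radius $4r$ about $z$. The Poincar\'e inequality for a hyperbolic ball gives
\[
\int_{U_z}|\psi-g(z)|\leq c_1\int_{U_z}|\nabla\psi| .
\]
If $z$ and $z'$ are adjacent, then $U_z\cap U_{z'}$ contains a ball of radius $r$, and so $|g(z)-g(z')|\leq c_2\int_{U_z\cup U_{z'}}|\nabla\psi|$. The $U_z$ have bounded overlap and cover the $r$--neighborhood $C^+$ of $C$. Applying \eqref{poincare} to $g$, we find an $m$ with
\[
\int_{C^+}|\psi-m|\leq c_3\int_N|\nabla\psi| .
\]

The cusp is $\D C\times[0,\infty)$, with volume element $e^{-2t}dt\,dA$. Let $F=|\psi-m|$. For $0\leq s\leq r$, integration by parts on $[s,\infty)$ along a vertical ray gives
\[
2\int_r^\infty F e^{-2t}dt\ \leq\ F(s)e^{-2s}+\int_0^\infty|\nabla\psi|\,e^{-2t}dt .
\]
Integrate over $\D C$ and average over $s$. Together with the estimate on $C^+$, this gives
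\[
\int_N|\psi-m|\leq c_4\int_N|\nabla\psi| .
\]
If a compact surface $S$ divides $N$ into $N'$ and $N''$, let $\psi$ approximate the characteristic function of $N'$. We obtain $\min\{\vol(N'),\vol(N'')\}\leq c_4\,\area(S)$.
\end{proof}

\section{Knot complements at large scale}\label{final}

For the converse in Theorem \ref{coarse} we use the following standard fact; see \cite{BDG,Bowditch}, and compare \cite[Theorem 1.14]{Attie}.

\begin{theo}
For each $b$ there is an $L$ such that every closed Riemannian $3$--manifold with sectional curvatures in $[-b,b]$ and injectivity radius at least $1/b$ is $L$--bilipschitz homeomorphic to a simplicial complex of regular unit tetrahedra of valence at most $L$. \qed
\end{theo}

\begin{proof}[Proof of Theorem \ref{coarse}]
Given $d$, let $k$ be the constant of Proposition \ref{thread}, let $n_0$ be the corresponding integer of Proposition \ref{uniform}, and let $n_1=kn_0$. Given $\cT$, let $\cG$ be the gluing of Proposition \ref{thread}, and let $N$ be obtained from $M_\cG$ by filling each cusp $c\neq\kappa$ along $\sigma_c+n_0a_cf_c$. Filling the remaining cusp along its fiber yields $\SSS$, so $N$ is a knot complement. By Proposition \ref{uniform}, it is hyperbolic and has the required systole, volume, and core.

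Conversely, let $N$ be a hyperbolic knot complement with systole at least $\epsilon$, and let $C$ be its core. The length $\ell$ of the meridian in $\D C$ is at least $1/2$. By the Gromov--Thurston $2\pi$--theorem \cite{BleilerHodgson}, filling along a slope longer than $2\pi$ yields a negatively curved manifold, so $\ell\leq2\pi$. The torus $\D C$ is the quotient of the cylinder $(\RR/2\pi\ZZ)\times\RR$, with metric $(\ell/2\pi)^2d\theta^2+dz^2$, by a screw motion. Fill it with the quotient of the solid cylinder with metric
\[
d\rho^2+a(\rho)^2d\theta^2+b(\rho)^2dz^2,\qquad0\leq\rho\leq1,
\]
where $a$ and $b$ are smooth and positive for $\rho>0$, and
\[
(a,b)=(\rho,1)\ \ \hbox{for }\rho\leq1/3,\qquad(a,b)=\big((\ell/2\pi)e^{\rho-1},\,e^{\rho-1}\big)\ \ \hbox{for }\rho\geq2/3 .
\]
We choose $a$ and $b$ to depend smoothly on $\ell\in[1/2,2\pi]$. The result is a smooth metric on $\SSS$ with universally bounded curvature, which agrees with that of $N$ on the $(1/3)$--neighborhood of $C$.

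Every point is within distance one of $C$. So \eqref{inj} bounds the volumes of balls of radius two from below in terms of $\epsilon$. By Cheeger, Gromov, and Taylor \cite{CGT}, this and the curvature bound give a lower bound on the injectivity radius. The theorem above now provides a triangulation of bounded valence that is uniformly quasi-isometric to this metric on $\SSS$.

The solid cylinder is uniformly bilipschitz to the Euclidean solid cylinder of radius one. So an arc in the solid torus with endpoints on $\D C$ may be replaced by an arc in $\D C$ that is longer by at most a universal factor. The inclusion of $C$ in $\SSS$ is therefore a quasi-isometry with universal constants.
\end{proof}

\begin{proof}[Example \ref{main}]
Apply the first part of Theorem \ref{coarse} to the triangulations $\cT_n$ of Proposition \ref{triangulations}. We obtain hyperbolic knot complements $N_n$ whose systoles are bounded below and whose volumes tend to infinity. Their cores are uniformly quasi-isometric to the dual graphs of the $\cT_n$. By Lemma \ref{transfer}, the numbers $h(N_n)$ are bounded away from zero, and so are the $\lambda_1(N_n)$, by Cheeger's inequality $\lambda_1\geq h^2/4$.
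\end{proof}

\end{document}
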